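\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\sat}{\mathrm{sat}}

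\title{On the Cohen--Macaulay property of the Kupka scheme of a codimension one foliation in $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be the ideal of coefficients of a codimension one foliation in $\PP^3$. We prove that the Rao module of the one-dimensional part of the singular scheme is dual to $J^{\sat}/J$. Hence, if every singular curve contains a Kupka point, the Kupka scheme is arithmetically Cohen--Macaulay if and only if $J$ is saturated. This strengthens a theorem of Calvo-Andrade, Molinuevo and Quallbrunn and gives its converse. We also obtain a criterion valid in every $\PP^n$. We then show that their theorem fails if the radicality of $J$ is weakened to the reducedness of the singular scheme, if their disjointness hypothesis is dropped, or if $\PP^3$ is replaced by any $\PP^n$ with $n\geq4$. The first failure occurs on a non-empty open subset of the space of foliations.
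\end{abstract}

\section{Introduction}

Let $n\geq3$ and $S=\CC[x_0,\dots,x_n]$. A codimension one foliation in $\PP^n$ of normal class $e$, or degree $e-2$, is given by a form
\[
\omega=\sum A_i\,dx_i\in H^0(\Omega^1_{\PP^n}(e)),\qquad \omega\wedge d\omega=0,
\]
whose zeros have codimension at least two. We write $\FF(\PP^n,e)$ for the space of these foliations. The ideal $J=(A_0,\dots,A_n)$ defines the \emph{singular scheme} $\sing(\omega)$, and the kernel of $\omega:T_{\PP^n}\to\OO(e)$ is the \emph{tangent sheaf} $T_\omega$.

The singular scheme always has components of codimension two \cite{Jou}. Let $J_2$ be the intersection of the primary components of height two of $J$, and let $\Cc$ be the scheme it defines. A singular point where $d\omega\neq0$ is a \emph{Kupka point}. Following \cite{MMQ}, the \emph{Kupka scheme} $\KK$ and the \emph{non-Kupka scheme} $\LL$ are defined by the ideals
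\[
K=(J\cdot\Omega^2_S:d\omega),\qquad L=(J:K^\infty).
\]

\subsection{Arithmetically Cohen--Macaulay singular schemes}

Giraldo and Pan-Collantes \cite{GP} studied the foliations in $\PP^3$ with locally free tangent sheaf, which are those with $\sing(\omega)=\Cc$. They proved that $T_\omega$ then splits exactly when this curve is arithmetically Cohen--Macaulay (aCM), and exactly when $J$ is saturated. Non-split examples were later found in \cite{FJV}.

In general there are also isolated or embedded singular points, and $\sing(\omega)$ is not aCM. The number $h^0(\OO_\Cc)$ is expressed in terms of $T_\omega$ in \cite{CCJ}, and $\Cc$ is shown to be connected in \cite{CCJS}. As for the aCM property, the strongest statement known to us is the main theorem of Calvo-Andrade, Molinuevo and Quallbrunn \cite{CMQ}:
\begin{equation}\label{cmq}
n=3,\quad J=\sqrt J,\quad \KK\cap\LL=\emptyset\qquad\Longrightarrow\qquad \KK\text{ is aCM}.
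\end{equation}
In the introduction of \cite{CMQ} the second hypothesis is stated as the reducedness of $\sing(\omega)$. This is weaker, since $J$ is radical if and only if $\sing(\omega)$ is reduced \emph{and} $J$ is saturated.

\begin{problem}
What is the exact condition for $\KK$ to be aCM? Which of the three hypotheses of \eqref{cmq} can be relaxed?
\end{problem}

\subsection{First order unfoldings}

The graded version of Suwa's ideal of unfoldings is
\[
I=\{h\in S:\ h\,d\omega\in\omega\wedge\Omega^1_S\},
\]
see \cite{MMQ}. It contains $J$, which accounts for the trivial unfoldings. In \cite{CMQ}, statement \eqref{cmq} is deduced from the assertion that $H^1_*(\widetilde I)=0$ for every foliation \cite[Theorem 3.2]{CMQ}. That assertion turns out to be false (Remark \ref{gap}), so \eqref{cmq} itself needs a new proof. We use no result of \cite{CMQ}.

\subsection{Statement of the results}

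We say that $\omega$ is \emph{Kupka in codimension two} if every irreducible component of $\Cc$ contains a Kupka point. This allows non-reduced components of saddle-node type, and any isolated or embedded components of higher codimension.

\begin{maintheorem}\label{main}
For every $\omega\in\FF(\PP^3,e)$ there are isomorphisms
\[
H^1(\II_\Cc(k))^*\simeq (J^{\sat}/J)_{3e-8-k},\qquad k\in\mathbb Z,
\]
compatible with the action of $S$. In particular, $\Cc$ is aCM if and only if $J$ is saturated. If $\omega$ is Kupka in codimension two, then $\KK=\Cc$, so that
\[
\KK\text{ is aCM}\iff J\text{ is saturated}.
\]
\end{maintheorem}

This implies \eqref{cmq}, see Corollary \ref{old}. Theorem \ref{Pn} gives necessary and sufficient conditions in every dimension.

In Section \ref{obstructions} we test each hypothesis of \eqref{cmq} while keeping the other two.
\begin{itemize}
\item Reducedness of $\sing(\omega)$ cannot replace $J=\sqrt J$. The counterexamples fill a non-empty Zariski open subset of $\FF(\PP^3,12)$ (Theorem \ref{reduced}).
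\item The condition $\KK\cap\LL=\emptyset$ cannot be dropped (Theorem \ref{disjoint}).
\item The statement is false for every $n\geq4$. For $n\geq6$ it is false even if $\LL=\emptyset$ (Theorem \ref{higher}). An explicit example in $\PP^6$ is the foliation with first integral
\[
\frac{(ux^2+a_1z^2)(vy+z^2)^2}{(uy^2+a_2z^2)(vx+z^2)^2}.
\]
\end{itemize}

\section{Preliminaries}

\subsection{Integrable $1$-forms in $\PP^n$}

We write $\fm$ for the irrelevant ideal, $R$ for the radial vector field, and $T_S=S(1)^{n+1}$ for the module of polynomial vector fields. Thus $i_R\omega=0$ and $i_Rd\omega=e\omega$. In particular, $\omega$ is Kupka in codimension two if and only if the zeros of $d\omega$ have codimension at least three.

The equality $I=K$ below is proved in \cite{MMQ} when $J=\sqrt J$ and $\KK\cap\LL=\emptyset$.

\begin{lemma}\label{IK}
We always have $J_2\subseteq I\subseteq K$. The three ideals are equal if $\omega$ is Kupka in codimension two.
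\end{lemma}
\begin{proof}
Clearly $I\subseteq K$, and contracting $\omega\wedge d\omega=0$ with vector fields gives $J\subseteq I$. Since $J$ has height two, the complex $0\to S\to\Omega^1_S\to\Omega^2_S$ of multiplication by $\omega$ is exact. Its cokernel has projective dimension at most two, so its associated primes have height at most two. The class of $d\omega$ embeds $S/I$ in this cokernel. As $J_2/J$ is supported in codimension at least three, its image in $S/I$ is zero.

If $d\omega$ is non-zero modulo a prime $\mathfrak p$, then $K_{\mathfrak p}=J_{\mathfrak p}$. When this holds at all minimal primes of $J_2$, we get $K\subseteq J_2$.
\end{proof}

Put $\Theta=\{X\in T_S: i_X\omega=0\}$ and $D=\{X\in T_S:i_Xd\omega=0\}$. For $n=3$ the next lemma is essentially contained in \cite{GP}.

\begin{lemma}\label{split}
We have $\Theta=S\cdot R\oplus D$, $\widetilde D\simeq T_\omega$ and $H^1_*(T_\omega)\simeq(J^{\sat}/J)(e)$.
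\end{lemma}
\begin{proof}
The identity $i_Rd\omega=e\omega$ gives $D\subseteq\Theta$ and $D\cap S\cdot R=0$. If $X\in\Theta$, then $\omega\wedge i_Xd\omega=0$. Hence $i_Xd\omega=h\omega$ with $h\in S$, and $X-\frac he R\in D$. Euler's sequence now gives $\widetilde D\simeq T_\omega$. The last claim follows by taking cohomology in
\[
0\to\OO\oplus T_\omega\to\OO(1)^{n+1}\to\widetilde J(e)\to0.\qedhere
\]
\end{proof}

\subsection{Arithmetically Cohen--Macaulay subschemes}

A subscheme $Y\subset\PP^n$ with saturated ideal $I_Y$ is aCM if $S/I_Y$ is Cohen--Macaulay. For a curve, this means that its \emph{Rao module} $H^1_*(\II_Y)$ vanishes, which implies that the curve is connected. We recall a standard fact.

\begin{lemma}\label{section}
Let $Y$ have pure dimension at least two and no embedded components, and let $H=\{h=0\}$ be a general hyperplane. Then $Y$ is aCM if and only if $Y\cap H$ is aCM.
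\end{lemma}
\begin{proof}
If $Y\cap H$ is aCM, multiplication by $h$ is surjective on $H^1_*(\II_Y)$. This module is zero in very negative degrees, so it is zero. Therefore $I_Y+(h)$ is saturated, $S/(I_Y,h)$ is Cohen--Macaulay, and so is $S/I_Y$. The converse is clear.
\end{proof}

We will also use the criterion of Buchsbaum and Eisenbud \cite{BE}. A complex of finite free modules $0\to F_l\to\dots\to F_0$ over a polynomial ring, with maps $\delta_i:F_i\to F_{i-1}$, is exact if the following holds for every $i\geq1$: the ranks of $\delta_i$ and $\delta_{i+1}$ add up to that of $F_i$, and the rank of $\delta_i$ drops only in codimension at least $i$.

\section{Main Theorem}

We compare the syzygies of $J$ with those of $J_2$. The module $J_2/J$, which records the singularities of higher codimension, disappears from the comparison after dualizing.

Extend $\omega:T_S\to J(e)$ to a surjection $F=T_S\oplus F'\to J_2(e)$, with $F'$ graded and free of finite rank. Its kernel $E$ is reflexive:
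\begin{equation}\label{E}
0\to E\to F\to J_2(e)\to0.
\end{equation}

\begin{proposition}\label{compare}
There is an exact sequence
\begin{equation}\label{dual}
0\to F'^\vee\to E^\vee\to S\oplus D^\vee\to0.
\end{equation}
Moreover, $\Cc$ is aCM if and only if $\pd D^\vee\leq1$.
\end{proposition}
\begin{proof}
Projection to $F'$ gives an exact sequence
\[
0\to\Theta\to E\to F'\to(J_2/J)(e)\to0.
\]
Let $P\subseteq F'$ be the image of $E$. Since $\Ext^i(J_2/J,S)=0$ for $i\leq2$, we have $P^\vee=F'^\vee$ and $\Ext^1(P,S)=0$. Dualizing $0\to\Theta\to E\to P\to0$ and using Lemma \ref{split}, we obtain \eqref{dual}.

We claim that $\Ext^1(E^\vee,S)=0$. The dual of \eqref{E} gives
\[
0\to Q\to E^\vee\to W\to0,\qquad Q=F^\vee/S(-e),
\]
where $W$ is supported in codimension two. As $\Ext^1(W,S)=0$, the module $\Ext^1(E^\vee,S)$ embeds in $\Ext^1(Q,S)=(S/J_2)(e)$. It is supported in codimension at least three, because $E^\vee$ is reflexive. All associated primes of $S/J_2$ have height two, so the claim follows.

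Now $\Cc$ is aCM if and only if $E$ is free, that is, if and only if $E^\vee$ is free. By the claim this is equivalent to $\pd E^\vee\leq1$, and by \eqref{dual} to $\pd D^\vee\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=3$. The curve $\Cc$ is locally Cohen--Macaulay, so $\mathcal E=\widetilde E$ is a vector bundle. By \eqref{E}, Serre duality and \eqref{dual},
\[
H^1(\II_\Cc(k))^*\simeq H^2(\mathcal E(k-e))^*\simeq H^1(\mathcal E^\vee(e-k-4))\simeq H^1(T_\omega^\vee(e-k-4)).
\]
The sheaf $T_\omega$ is reflexive of rank two with $c_1=4-e$, hence $T_\omega^\vee\simeq T_\omega(e-4)$. By Lemma \ref{split}, the last group is $(J^{\sat}/J)_{3e-8-k}$. Each of these isomorphisms commutes with multiplication by forms. The assertion on $\KK$ follows from Lemma \ref{IK}.
\end{proof}

\section{Applications}

We first recover \eqref{cmq}.

\begin{corollary}\label{old}
Let $\omega\in\FF(\PP^3,e)$ satisfy $J=\sqrt J$ and $\KK\cap\LL=\emptyset$. Then $\omega$ is Kupka in codimension two and $\KK$ is aCM.
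\end{corollary}
\begin{proof}
The ideal $J$ is saturated, so $\Cc$ is aCM and hence connected. The ideal $K$ is the intersection of the minimal primes of $J$ modulo which $d\omega\neq0$, and $L$ is the intersection of the others. There is a prime of the first kind, since $d\omega\neq0$ has coefficients of degree $e-2$ and $J$ is generated in degree $e-1$. Thus $\emptyset\neq\KK\subseteq\Cc\subseteq\KK\cup\LL$, and connectedness forces $\KK=\Cc$.
\end{proof}

Conversely, if $\omega\in\FF(\PP^3,e)$ is Kupka in codimension two, $\sing(\omega)$ is reduced and $\KK$ is aCM, then Theorem \ref{main} shows that $J=\sqrt J$.

Call a class in $I/J$ \emph{locally trivial} if its germ at every point of $\PP^n$ is zero. Since $J^{\sat}\subseteq J_2\subseteq I$, these classes form the module $J^{\sat}/J$. This gives another reading of Theorem \ref{main}.

\begin{corollary}
In $\PP^3$, the Rao module of $\Cc$ is dual, up to a shift, to the module of locally trivial graded unfoldings. All such unfoldings are trivial if and only if $\Cc$ is aCM.
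\end{corollary}

In higher dimension $T_\omega$ need not be a twist of its dual, and the criterion must be stated in terms of the dual.

\begin{maintheorem}\label{Pn}
For every $\omega\in\FF(\PP^n,e)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Cc$ is aCM;
\item[(ii)] $H^i_*(T_\omega^\vee)=0$ for $1\leq i\leq n-2$.
\end{enumerate}
If $\omega$ is Kupka in codimension two, then $\KK=\Cc$ and they are also equivalent to:
\begin{enumerate}
\item[(iii)] $J(\omega|_H)$ is saturated for a general linear subspace $H\simeq\PP^3$.
\end{enumerate}
\end{maintheorem}
\begin{proof}
The module $D^\vee$ has depth at least two, and $H^{i+1}_\fm(D^\vee)=H^i_*(T_\omega^\vee)$ for $i\geq1$. So (ii) means that $\pd D^\vee\leq1$, which is (i) by Proposition \ref{compare}.

Assume that $\omega$ is Kupka in codimension two. A general $H$ is tangent to the regular part of the foliation at finitely many points, and it meets $\{d\omega=0\}$ in a finite set. It is also transverse to the manifold of Kupka points, along which the foliation is locally a product \cite{Kup}. Hence $\omega|_H$ is Kupka in codimension two, and its singular scheme agrees with $\Cc\cap H$ outside a finite set. The general section $\Cc\cap H$ has no isolated or embedded points, so it equals $\Cc(\omega|_H)$. Now apply Lemma \ref{section} and Theorem \ref{main}.
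\end{proof}

\section{Obstructions to the Cohen--Macaulay property}\label{obstructions}

Our examples are logarithmic forms that vanish along an invariant hyperplane $z=0$. The polar components meet this hyperplane in pairs, according to a graph. A cycle in the graph produces a second syzygy of the Kupka ideal. We work first on an affine model with many symmetries, and then pull back to $\PP^n$.

\subsection{Four logarithmic models}

Each row of the table gives an integer $m$, monomials $\rho_i=\prod_r r^{p_{ir}}$, and integers $\lambda_i$ with $\prod\rho_i^{\lambda_i}=1$. Here $r$ runs through the variables $u,v,x,y$, and also $w$ in case II. The last column is the normal class of the foliations we will obtain.
\[
\begin{array}{c|c|l|l|c}
 & m & \rho_1,\rho_2,\dots & \lambda_1,\lambda_2,\dots & e\\ \hline
\mathrm{I} & 2 & u^2x^4,\ uy^2,\ vy,\ vx & 1,-2,4,-4 & 12\\
\mathrm{II} & 6 & u^2x^4,\ uy^2w^3,\ vy,\ vx,\ w & 1,-2,4,-4,6 & 20\\
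\mathrm{III} & 2 & ux^2,\ uy^2,\ vy,\ vx & 1,-1,2,-2 & 9\\
\mathrm{IV} & 2 & u^2x^4,\ uy^2,\ vy,\ v,\ x & 1,-2,4,-4,-4 & 12
\end{array}
\]
Each variable $r$ occurs in exactly two monomials $\rho_i,\rho_j$, with exponent one in at least one of them. We regard it as an edge $r=\{i,j\}$. The resulting graph is a square in cases I and III, a square with a pendant edge in case II, and a path in case IV. We will use two facts.
\begin{enumerate}
\item[(G1)] On a connected subgraph, every linear relation among the rows of $(p_{ir})$ is proportional to $(\lambda_i)$, since each edge fixes the ratio of two coefficients. In particular, any proper subset of the rows of the whole matrix is independent.
\item[(G2)] In cases I, II and IV, the sum of the $\lambda_i$ over a connected subgraph with at least three vertices is non-zero. It is odd if the vertex $1$ is present, and otherwise it is $-2$, $8$ or $4$.
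\end{enumerate}

Let $A$ be the polynomial ring in $z$, the edge variables $r$, and one variable $a_i$ for each vertex. Let $N$ be the number of variables. Put
\[
g_i=\rho_i+z^ma_i,\qquad G=\prod g_i,\qquad \varpi=\frac{G}{z^{m-1}}\sum_i\lambda_i\frac{dg_i}{g_i}.
\]
The form $\varpi$ is integrable. It is polynomial, because $\lambda_ip_{ir}+\lambda_jp_{jr}=0$ gives
\begin{equation}\label{form}
\varpi=\sum_i\lambda_i\frac{G}{g_i}\,(m a_i\,dz+z\,da_i)
+z\sum_{r=\{i,j\}}\lambda_ip_{ir}\,\frac{G}{g_ig_j}\,\frac{\rho_ia_j-\rho_ja_i}{r}\,dr .
\end{equation}

On $\{z\neq0\}$ the functions $z,r,g_i$ are coordinates. The transformations
\[
z\mapsto\tau z,\qquad r\mapsto\sigma_r(r+z^mb_r),\qquad g_i\mapsto\rho_i(\sigma)g_i
\qquad(\tau,\sigma_r\in\CC^*,\ b_r\in\CC)
\]
form a connected algebraic group $\GG$. Its action extends to $\CC^N$, since
\begin{equation}\label{action}
a_i\mapsto\tau^{-m}\rho_i(\sigma)\Big(a_i-\frac{\rho_i(r+z^mb)-\rho_i(r)}{z^m}\Big).
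\end{equation}
The group multiplies $\varpi$ by a character. It preserves $\prod g_i^{\lambda_i}$, so $\varpi$ vanishes on the tangent spaces of its orbits. Its Lie algebra is spanned by
\[
X_z=z\partial_z-m\sum_i a_i\partial_{a_i},\quad
X_r=r\partial_r+\sum_ip_{ir}a_i\partial_{a_i},\quad
Y_r=z^m\partial_r-\sum_i\frac{\partial\rho_i}{\partial r}\partial_{a_i}.
\]
We have $z^mX_r-rY_r=\sum_ip_{ir}g_i\partial_{a_i}$. In cases I, II and III the square therefore gives the relation
\begin{equation}\label{relation}
z^m(X_x+X_y-2X_u-X_v)=xY_x+yY_y-2uY_u-vY_v .
\end{equation}

\begin{lemma}\label{orbits}
Outside a closed set of codimension at least two, the orbits of $\GG$ have codimension one. In cases I, II and IV, the hypersurface $\{zG=0\}$ is a finite union of orbits.
\end{lemma}
\begin{proof}
On $\{z\neq0\}$, the parameters $\tau,b$ act transitively on $(z,r)$ and fix the $g_i$. By (G1), any proper subset of the characters $\rho_i(\sigma)$ is independent. So the orbits in $\{zG\neq0\}$ have codimension one, and $\{z\neq0,\,G=0\}$ contains finitely many orbits.

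On $\{z=0\}$ we can move the edge variables to a point $r^0$ whose coordinates are $0$ on a set of edges $\Sigma$ and $1$ elsewhere. Let $V$ be the space of the variables $a_i$ over $r^0$. By \eqref{action}, the parameters $b$ act on $V$ as the translations by the subspace $W$ spanned by the vectors $\partial_r\rho(r^0)$. The torus with coordinates $\tau,(\sigma_r)_{r\in\Sigma}$ fixes $r^0$, preserves $W$, and acts on $a_i$ with weight
\[
\chi_i=(-m,(p_{ir})_{r\in\Sigma}).
\]
There are finitely many orbits over $r^0$ as soon as the weights of $V/W$, counted with multiplicity, are linearly independent.

If $\Sigma=\emptyset$, then $W$ is a hyperplane by (G1) and there is a single weight, which is non-zero. Thus every component of $\{zG=0\}$ has a dense orbit, and the first assertion follows.

Let $\Sigma\neq\emptyset$. By (G1), the vectors $\partial_r\rho(r^0)$ with $r\notin\Sigma$ span the coordinate subspace of the vertices not touched by $\Sigma$. Suppose that an edge $r=\{i,j\}$ is by itself a connected component of $\Sigma$, with $p_{ir}=1$. Then $\partial_r\rho(r^0)$ is a non-zero vector of weight $\chi_i$. So the weights of $V/W$ form a subfamily of the $\chi_l$, where $l$ runs through the vertices of $\Sigma$ with one end of each such edge removed.

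Let $\sum\mu_l\chi_l=0$ be a relation in this family. The coordinate of a one-edge component shows that $\mu$ vanishes at its remaining end. There is at most one other component, since the graph has at most five vertices. On it $\mu$ is proportional to $\lambda$, by (G1). The first coordinate gives $\sum\mu_l=0$, so $\mu=0$ by (G2).
\end{proof}

Set $\epsilon=1$ in cases I, II, III and $\epsilon=0$ in case IV. The fields $X_z,X_r,Y_r$ are $N-1+\epsilon$ in number. Together with \eqref{relation} they give a complex
\begin{equation}\label{complex}
0\to A^\epsilon\to A^{N-1+\epsilon}\to A^N\xrightarrow{\ \varpi\ }A .
\end{equation}

\begin{proposition}\label{model}
\begin{enumerate}
\item[(a)] The scheme $\sing(\varpi)\subset\{zG=0\}$ is reduced of pure codimension two. Each component contains Kupka points, except for $\{g_4=g_5=0\}$ in case IV.
\item[(b)] Let $A\to A'$ be a homomorphism to a polynomial ring, and put $\fa=J(\varpi)A'$ and $\fx=(z^m,u,v,x,y)A'$. Assume that $\fa$ and $\fx$ are proper ideals of heights at least $2$ and $4$. Then \eqref{complex} remains exact over $A'$, and $\fa$ is unmixed of height two. In case IV the ring $A'/\fa$ is Cohen--Macaulay. In the other cases it is not, and
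\[
\Ext^3_{A'}(A'/\fa,A')\simeq A'/\fx .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that $\sing(\varpi)$ contains no divisor, and that at a general point of each component of codimension two we have
\begin{equation}\label{linear}
\varpi\equiv\text{unit}\cdot(\alpha\,s\,dt+\beta\,t\,ds)\mod (s,t)^2,\qquad\alpha\beta\neq0,
\end{equation}
where $s,t$ are local coordinates defining the component. There are three cases.
\begin{itemize}
\item Where $z\neq0$, the singular set is the union of the sets $\{g_i=g_j=0\}$, and $(\alpha,\beta)=(\lambda_i,\lambda_j)$.
\item Near a point where $z=0$ and no $r$ vanishes, write
\[
\sum\lambda_i\log(1+z^ma_i/\rho_i)=z^mh,\qquad h|_{z=0}=\sum\lambda_ia_i/\rho_i .
\]
Then $\varpi=G\,(mh\,dz+z\,dh)$, and $(\alpha,\beta)=(m,1)$.
\item Along $\{z=r=0\}$, with $r=\{i,j\}$ and $p_{ir}=1$, formula \eqref{form} gives
\[
\varpi\equiv\lambda_j\frac{G}{g_ig_j}\,\frac{\rho_ia_j-\rho_ja_i}{r}\,(mr\,dz-p_{jr}z\,dr)\mod(z,r)^2,
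\]
and $(\alpha,\beta)=(m,-p_{jr})$.
\end{itemize}
By \eqref{linear} these components are generically reduced, and they contain Kupka points exactly when $\alpha\neq\beta$. So (a) will follow from (b) with $A'=A$.

The map $A^{N-1+\epsilon}\to A^N$ has rank $N-1$ outside codimension two, by Lemma \ref{orbits}. When $\epsilon=1$, the entries of the map preceding it generate $(z^m,u,v,x,y)$. Hence \eqref{complex} is exact by \cite{BE}. It is then locally split outside $\sing(\varpi)$, so the ranks drop only there. By the hypotheses on heights, the same criterion applies over $A'$.

This gives the assertions on $\Ext^3$ and on the Cohen--Macaulay property. Every associated prime of $A'/\fa$ has height at most three, and one of height three would lie in the support of $\Ext^3$. That support has codimension at least four, so $\fa$ is unmixed.
\end{proof}

\subsection{Pull-backs to projective space}

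Give weight one to $z$ and to the edge variables, except that $v$ has weight five in case II. Give $a_i$ the weight that makes $g_i$ homogeneous. In the four cases the weights of the $a_i$ are
\[
(4,1,0,0),\qquad(0,0,0,0,-5),\qquad(1,1,0,0),\qquad(4,1,0,-1,-1).
\]
Let $\Lambda\subset\CC^N$ be the affine subspace where the $a_i$ of weight zero equal $1$ and those of negative weight equal $0$.

The subspace $\Lambda$ is transverse to every orbit. Indeed, on $\Lambda$ we have $X_r(a_i)=p_{ir}$ if $a_i$ has weight zero, and these rows are independent by (G1). If $a_i$ has negative weight, then $X_r(a_i)=0$ on $\Lambda$, while $Y_r(a_i)$ equals $-1$ for the edge $r=\rho_i$ and $0$ for the other edges. It follows that $J(\varpi)$ restricts to $J(\varpi|_\Lambda)$.

Let $\phi:\CC^{n+1}\to\Lambda$ be obtained by replacing each variable of positive weight by a general form whose degree is that weight. In case III we assume $n\geq6$, so that $\phi$ is a linear surjection. Put
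\[
\omega=\phi^*\varpi,\qquad\fa=J(\varpi)S .
\]
The field $d\phi(R)$ is a linear combination of $X_z$ and the $X_r$, with the weights as coefficients. Hence $i_R\omega=0$.

\begin{proposition}\label{pullback}
We have $\omega\in\FF(\PP^n,e)$, with $e$ as in the table. The scheme $\sing(\omega)$ is reduced, it is the disjoint union of $\Cc$ and a finite set, and $J_2=\fa$.

In cases I, II and III, $\omega$ is Kupka in codimension two, $\KK\cap\LL=\emptyset$, and $\KK$ is not aCM. In case IV, $\Cc$ is aCM and its only component without Kupka points is $\{v=x=0\}$.
\end{proposition}
\begin{proof}
Let $U\subseteq\CC^{n+1}\setminus\{0\}$ be the open set where $\phi$, as a map to $\CC^N$, is transverse to the orbits. We claim that $U$ contains every non-zero point of $\phi^{-1}\sing(\varpi)$. This is clear in case III. In the other cases $\sing(\varpi)$ is a finite union of orbits, each transverse to $\Lambda$. The evaluation $(p,\phi)\mapsto\phi(p)\in\Lambda$ is a submersion for $p\neq0$, so the claim follows from generic smoothness.

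The map $\Psi:\GG\times U\to\CC^N$, $(\gamma,p)\mapsto\gamma\phi(p)$, is smooth. The form $\Psi^*\varpi$ is the product of $\omega$ and a character of $\GG$. Therefore, as schemes,
\[
\GG\times\sing(\omega|_U)=\Psi^{-1}\sing(\varpi),
\]
and Kupka points correspond to Kupka points. So along $V(\fa)$ the singular scheme of $\omega$ is defined by $\fa$ and is reduced of pure codimension two. By Proposition \ref{model}(a), its non-Kupka locus has codimension at least three, apart from $\{v=x=0\}$ in case IV.

The other singular points are those where $\varpi|_\Lambda$ is non-zero at $\phi(p)$ and annihilates the image of $d\phi$. On a standard affine chart of $\PP^n$, these conditions define a smooth subscheme of codimension $n$ in the space of $1$-jets of maps to $\Lambda$. Forms of positive degree realize every $1$-jet at every point. By generic smoothness, these singular points form a reduced finite scheme.

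The remaining claims follow from Proposition \ref{model}(b) and Lemma \ref{IK}.
\end{proof}

\subsection{The hypotheses in $\PP^3$}

\begin{maintheorem}\label{reduced}
There is a non-empty Zariski open subset of $\FF(\PP^3,12)$ on which $\sing(\omega)$ is reduced, $\KK\cap\LL=\emptyset$, and $\KK$ is not aCM.
\end{maintheorem}
\begin{proof}
Let $\omega$ be given by case I with $n=3$. It has the stated properties, and \eqref{complex} becomes
\[
0\to S(-14)\to S(-12)^5\oplus S(-13)^4\to S(-8)\oplus S(-11)^6\oplus S(-12)^2\to K\to0 .
\]
Here $\fx=\fm$. By local duality, the Rao module of $\KK$ is one-dimensional and lies in degree $10$. We also read off
\begin{equation}\label{numbers}
h^0(\II_\KK(8))=1,\qquad h^1(\II_\KK(8))=0,\qquad\chi(\II_\KK(10))=9 .
\end{equation}

We show that the family of singular schemes over $\FF(\PP^3,12)$ is flat along the fibre over $\omega$. The idea of lifting tangent vector fields comes from \cite{CCGL,CP}. At an isolated singular point the family is defined by three equations which form a regular sequence on the fibre, so it is flat.

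At a point of $\KK$, it suffices to lift the local relations among the coefficients of $\omega$ to every integrable deformation $\omega_B$ over a local Artinian algebra $B$. We work on the cone. The reduced curve $\KK$ is locally Cohen--Macaulay, so $D$ is free on an affine neighbourhood $U\subset\CC^4$ of the point. The relations are generated by $R$, which lifts, and by a basis of $D$.

Let $U^\circ=U\setminus\{d\omega=0\}$. Its complement has codimension at least three, so $H^1(U^\circ,\OO)=0$ and regular functions on $U^\circ$ extend to $U$. Over $U^\circ$ the form $d\omega_B$ is nowhere zero and has square zero. Its kernel is thus a subbundle of rank two which deforms $D$. By the vanishing of $H^1$, a basis of $D$ lifts to sections of this kernel, and these extend to $U$. They annihilate $\omega_B$ because $i_Rd\omega_B=e\omega_B$. This proves flatness.

By properness, the family is flat with reduced fibres over a neighbourhood of $\omega$. The fibres are Cohen--Macaulay, so the relative dimension is locally constant and the curves $\Cc(\omega')$ form a flat family. After shrinking, each $d\omega'$ has finitely many zeros in $\PP^3$. Then $\KK'=\KK(\omega')$ equals $\Cc(\omega')$, and $\LL(\omega')$ is the set of isolated singular points.

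By \eqref{numbers} and cohomology and base change, after shrinking again every $\KK'$ lies on a surface of degree eight. Hence
\[
h^0(\II_{\KK'}(10))\geq10>9=\chi(\II_{\KK'}(10)).
\]
Since $h^3(\II_{\KK'}(10))=0$, we conclude that $h^1(\II_{\KK'}(10))\neq0$.
\end{proof}

\begin{remark}\label{gap}
These foliations have $I=K$, so $H^1_*(\widetilde I)\neq0$, contrary to \cite[Theorem 3.2]{CMQ}. The proof given there considers a $1$-form whose image in $D^\vee$ is divisible by a variable, and lifts the quotient to $\Omega^1_S$. Such a lift need not exist, since $\Omega^1_S\to D^\vee$ need not be surjective.

We do not know whether $\KK$ is aCM for every foliation in $\PP^3$ with reduced singular scheme and $\LL=\emptyset$. By \cite{GP} this is equivalent to the splitting of $T_\omega$. It is closely related to the question on generalized Kupka foliations posed in \cite{CCGL}.
\end{remark}

\begin{maintheorem}\label{disjoint}
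There is $\omega\in\FF(\PP^3,12)$ such that $J=\sqrt J$ and $\KK$ is not aCM.
\end{maintheorem}
\begin{proof}
Take case IV with $n=3$. The curve $\Cc$ is aCM, so $J$ is saturated by Theorem \ref{main}. As $\sing(\omega)$ is reduced, $J$ is radical. The curve $\Cc$ is the union of the reduced curve $\KK$ and the line $\{v=x=0\}$.

Let $\psi$ be the map to the model I with the same components $z,u,v,x,y,a_1,a_2$ as $\phi$, and with $a_3=1$, $a_4=0$. Then $\omega=\psi^*\varpi_{\mathrm I}$, so the homogeneous ideal $\fa'=\psi^*J(\varpi_{\mathrm I})\cdot S$ contains $J$. By Proposition \ref{model}(b) it is unmixed of height two and defines a curve $\Cc'$ which is not aCM. This curve is a union of components of the reduced curve $\Cc$.

Near a non-singular point of $\varpi_{\mathrm I}$ we have $d\varpi_{\mathrm I}=\varpi_{\mathrm I}\wedge\theta$ for some $\theta$. So $\omega$ has no Kupka point outside $\Cc'$, and $\KK\subseteq\Cc'\subseteq\Cc$. Since $\Cc'\neq\Cc$, we get $\KK=\Cc'$.
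\end{proof}

\subsection{Higher dimension}

To obtain radical ideals we need a lemma which depends on the parity of the dimension. It is a case of a phenomenon studied by Migliore, Nagel and Peterson \cite{MNP} for sections of Buchsbaum--Rim sheaves. We include a proof.

\begin{lemma}\label{parity}
Let $(B,\fm)$ be a Cohen--Macaulay local ring of dimension five, with system of parameters $\xi_1,\dots,\xi_5$. Let $\fq=(q_1,\dots,q_5)$, where $\sum\xi_iq_i=0$ and $\dim B/\fq\leq1$. Then $H^0_\fm(B/\fq)=0$.
\end{lemma}
\begin{proof}
Let $M=B^5/B\xi$. The Koszul complex of $\xi$ gives exact sequences
\[
0\to\textstyle\bigwedge^pM\to\bigwedge^{p+1}B^5\to\bigwedge^{p+1}M\to0,\qquad0\leq p\leq4,
\]
and $\bigwedge^5M=B/(\xi)$ has finite length. Hence, for $i\leq4$, the module $H^i_\fm(\bigwedge^pM)$ vanishes unless $i+p=5$. As five is odd, $H^p_\fm(\bigwedge^pM)=0$ for $0\leq p\leq4$.

The $q_i$ define a map $M\to B$ with image $\fq$. On the punctured spectrum $M$ is locally free of rank four and $\fq$ has height at least four. So the Koszul complex
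\[
0\to\textstyle\bigwedge^4M\to\dots\to M\to B
\]
is exact there. Let $B_p\subseteq\bigwedge^pM$ be its boundaries, with $B_0=\fq$ and $B_4=0$. For $p\geq1$ the surjection $\bigwedge^pM/B_p\to B_{p-1}$ has kernel of finite length. The vanishing above then gives injections
\[
H^0_\fm(B/\fq)\hookrightarrow H^1_\fm(B_0)\hookrightarrow H^2_\fm(B_1)\hookrightarrow\dots\hookrightarrow H^5_\fm(B_4)=0.\qedhere
\]
\end{proof}

\begin{maintheorem}\label{higher}
For every $n\geq4$ there is $\omega\in\FF(\PP^n,20)$ such that $J=\sqrt J$, $\KK\cap\LL=\emptyset$, and $\KK$ is not aCM. For every $n\geq6$ there is such a foliation in $\FF(\PP^n,9)$ with $\LL=\emptyset$.
\end{maintheorem}
\begin{proof}
In case III the map $\phi$ is a linear surjection, so $J=\fa=K$. With Proposition \ref{pullback}, this proves the second statement.

For the first, take case II. By Proposition \ref{pullback}, it only remains to show that $J$ is saturated. Since $\fa$ is saturated, it is enough to prove that $H^0_\fm(\fa/J)=0$.

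Choose coordinates $z,u,w,x,y,t_1,\dots,t_{n-4}$ on $\CC^{n+1}$, so that $v$ is a general quintic in them. By the exactness of \eqref{complex} over $S$, the module $\fa/J$ is the quotient of $S^N=S^{11}$ by $d\phi(T_S)$ and the fields $X_z,X_r,Y_r$. The elements
\[
\partial_v,\quad d\phi(\partial_z),\ d\phi(\partial_u),\ d\phi(\partial_w),\ d\phi(\partial_x),\ d\phi(\partial_y),\quad X_u,\ X_v,\ X_w,\ X_x,\ Y_w
\]
form a basis of $S^{11}$. Indeed, the first six are a basis for the directions tangent to $\Lambda$, and the last five have constant non-zero determinant in the directions $\partial_{a_i}$.

Let $\ell:S^{11}\to S$ be the coefficient of $\partial_v$ in this basis. We have $\ell(d\phi(\partial_{t_j}))=\partial v/\partial t_j$. The field $X_z$ is redundant, because
\[
d\phi(R)=X_z+X_u+5X_v+X_w+X_x+X_y .
\]
Therefore $\fa/J\simeq B/\fq$, where
\[
B=S\Big/\Big(\frac{\partial v}{\partial t_1},\dots,\frac{\partial v}{\partial t_{n-4}}\Big),\qquad
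\fq=\big(\ell(X_y),\ell(Y_u),\ell(Y_v),\ell(Y_x),\ell(Y_y)\big).
\]
Relation \eqref{relation} becomes
\[
z^6\ell(X_y)+2u\,\ell(Y_u)+v\,\ell(Y_v)-x\,\ell(Y_x)-y\,\ell(Y_y)=0 .
\]

The $n+1$ forms $z,u,x,y,v,\partial v/\partial t_j$ have no common zero in $\PP^n$. By Euler's identity, such a zero would be a singular point of the general quintic $\{v=0\}$ in $\{z=u=x=y=0\}$, or of its section by $w=0$. So $B$ is a complete intersection of dimension five, with system of parameters $z^6,u,v,x,y$.

Finally, $\dim B/\fq\leq1$, since $\fa$ and $J$ define the same scheme outside a finite subset of $\PP^n$. Lemma \ref{parity}, applied to $B_\fm$, gives $H^0_\fm(\fa/J)=0$.
\end{proof}

\end{document}
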